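\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\def\pa{\partial}
\def\les{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Nonlinear stability of the $1+\log$ trumpet\\ foliation of Schwarzschild}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $1+\log$ slicing condition, used in moving puncture simulations of black holes, is a quasilinear wave equation for the time function $T$. On Schwarzschild it has a stationary solution whose leaves are called trumpets. It is proven, without symmetry assumptions, that this solution is asymptotically stable. Every small, compactly supported perturbation of the initial slice and lapse generates a smooth foliation for all $T\ge0$. The leaves avoid the singularity and accumulate on a spacelike hypersurface close to $r=R_0\approx1.31M$. The lapse converges to that of the trumpet like $T^{-\gamma}$, for any $\gamma<1$.
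\end{abstract}

A numerical evolution of a black hole needs slices which advance forever in the exterior, stay away from the singularity, and become stationary when the spacetime does. In the moving puncture method~\cite{camp,baker}, on which a large share of black hole simulations rest, the slices are chosen by the $1+\log$ condition
\begin{equation}\label{log}
(\pa_T-\beta^i\pa_i)\alpha=-2\alpha K .
\end{equation}
Here $\alpha$ is the lapse, $\beta$ the shift and $K$ the mean curvature. This is the case $f=2/\alpha$ of the Bona--Mass\'o family $(\pa_T-\beta^i\pa_i)\alpha=-\alpha^2f(\alpha)K$ of~\cite{bm}. In terms of the time function, $\alpha=(-g(\nabla T,\nabla T))^{-1/2}$, the future unit normal is $n=-\alpha\nabla T$, and $K=-\operatorname{div}n$. Thus \eqref{log} does not depend on the shift, and is equivalent to
\begin{equation}\label{eq}
\operatorname{div}\big(e^{-\alpha/2}n\big)=0 .
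\end{equation}
This is a quasilinear wave equation for $T$, whose solutions can form \emph{gauge shocks}~\cite{alc}.

In~\cite{h1,h2}, Hannam et al.\ found a stationary solution of \eqref{eq} on Schwarzschild, the \emph{trumpet}. Each of its leaves runs from spatial infinity to an infinite cylinder inside the black hole. They observed that simulations settle down to it, and this has become the standard explanation of why the method works; see also~\cite{brown}. Garfinkle, Gundlach and Hilditch~\cite{ggh} then found numerically, in spherical symmetry, that the trumpet attracts nearby slicings, whereas more distant ones often form shocks. They looked for a damping term in the linearised equation, did not find one, and left the mechanism of the attraction open. Li, Baumgarte, Dennison and de Oliveira~\cite{lbdo} gave a formal linear analysis of spherical perturbations at the two ends of the leaves. To our knowledge there has been no proof of stability, even for the linearised problem in spherical symmetry.\footnote{For maximal slicing, which is elliptic, the late time behaviour of the spherical foliation is described in~\cite{bo}.}

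In this paper, we shall prove that the trumpet is nonlinearly asymptotically stable, with no symmetry imposed on the perturbation (Theorem~\ref{main}). The result covers the entire leaves, including the cylindrical end, where the equation degenerates. It also holds if the interior is excised at any radius from which gauge waves cannot escape (Theorem~\ref{exterior}).

The mechanism is as follows. Perturbations propagate in a \emph{gauge metric} which has a black hole of its own.\footnote{Equation \eqref{eq} is that of an irrotational fluid with number density $e^{-\alpha/2}$ and enthalpy $1/\alpha$. The gauge metric is its acoustic metric; compare~\cite{mon}.} The horizon of this black hole is nondegenerate, and the red-shift there provides damping. There is exactly one photon sphere outside it, so no waves are stably trapped. At infinity, the equation satisfies the null condition of~\cite{chr,kl}. This depends on the coefficient $2$ in \eqref{log}, which Alcubierre~\cite{alc} had singled out as approximately avoiding shocks. Finally, in the cylindrical end the lapse collapses so quickly that gauge waves freeze before they can steepen.

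Quasilinear waves on black hole exteriors have been studied in~\cite{lt,dhrt}, for metrics depending on the unknown rather than its gradient, and in a general microlocal framework in~\cite{hintz}. Our argument outside the cylindrical end is in the same spirit, but we give it in full. It borrows several techniques. The use of the red-shift to carry decay for an inhomogeneous problem from a timelike hypersurface up to a horizon is due to Dafermos and Rodnianski~\cite{dr05}; we use the vector field form of~\cite{dr09,lec}. We also use their $r^p$ hierarchy~\cite{rp}, Morawetz multipliers as in~\cite{bs,dr09}, and a twisted energy as in~\cite{war}. At the cylindrical end we take the area radius as the unknown, as was done at the linear level in~\cite{lbdo}.

We emphasise that the spacetime here is exactly Schwarzschild and that the perturbations are small. We do not treat the large transition from a time-symmetric wormhole slice to the trumpet, and we do not claim that the decay rates are sharp.

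\section{Schwarzschild and the trumpet}
We set $M=1$ and use ingoing coordinates $(v,r,\omega)\in\mathbb R\times(0,\infty)\times\mathbb S^2$, in which
\[
g=-(1-2/r)\,dv^2+2\,dv\,dr+r^2d\omega^2 .
\]
Suppose that positive functions $\alpha(r)$, $U(r)$ satisfy
\begin{equation}\label{trumpet}
\alpha^2=1-2/r+U^2,\qquad U=C_0r^{-2}e^{\alpha/2}.
\end{equation}
Define $t=v+H(r)$, where $H'=-1/(\alpha(\alpha+U))$. Then $t$ has lapse $\alpha$ and $n(r)=-U$, so $t$ solves \eqref{eq}. The trumpet corresponds to
\[
\alpha_c=\sqrt{10}-3,\qquad r_c=\frac1{4\alpha_c}\approx1.54,\qquad C_0^2=\tfrac12r_c^3e^{-\alpha_c}.
\]
We put
\[
D=2\alpha-U^2=1+2\alpha-\alpha^2-2/r,\qquad V=D/r^2 .
\]
The first part of the following proposition is known~\cite{h1,h2}.

\begin{proposition}\label{background}
There are $R_0\in(0,r_c)$ and an analytic solution $\alpha$ of \eqref{trumpet} on $[R_0,\infty)$ with $\alpha'>0$, $\alpha(R_0)=0$ and $\alpha(r_c)=\alpha_c$. At infinity $\alpha$ is analytic in $1/r$, with $\alpha=1-1/r+O(r^{-2})$. We have $D'>0$ and $D(r_c)=0$. Moreover, $V$ has exactly one critical point in $(r_c,\infty)$.
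\end{proposition}

\begin{proof}
With $s=1/r$, we must solve $\Phi:=\alpha^2-1+2s-C_0^2e^\alpha s^4=0$. For fixed $\alpha$, $\Phi$ is concave in $s$, with its maximum at $s_*=4\alpha_ce^{-(\alpha-\alpha_c)/3}$. The maximum value $\alpha^2-1+\frac32s_*$ is strictly convex in $\alpha$ and has a double zero at $\alpha_c$. Hence
\[
\Phi=(\alpha-\alpha_c)^2\,\Xi(\alpha)-(s-s_*)^2\,\Theta(\alpha,s)
\]
with $\Xi,\Theta$ positive and analytic. The equation $(s-s_*)\sqrt\Theta=-(\alpha-\alpha_c)\sqrt\Xi$ defines an analytic branch $s(\alpha)$, with $s>0$ on $[0,1)$ and $s(1)=0$.

Let $z=-ds/d\alpha$. Then $z(\alpha_c)>0$, and
\[
z\Phi_s=\Phi_\alpha,\qquad \Phi_\alpha=D,\qquad \Phi_s=2-4U^2/s .
\]
For $\alpha>\alpha_c$ we have $s<s_*$, so $\Phi_s>0$ and $U^2<s_*/2<2\alpha$. For $\alpha<\alpha_c$ these inequalities are reversed. Thus $z>0$ on $[0,1]$, and $z(1)=1$. With $R_0=1/s(0)$, this gives everything except the last claim.

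Now let $\alpha_c\le\alpha<1$, so that $s<1$, and write $\beta=1-\alpha$. We first show that $z<1$. Differentiating $z\Phi_s=\Phi_\alpha$ gives
\[
z'\Phi_s=q(z):=2-U^2+8zU^2/s-12z^2U^2/s^2 .
\]
At $\alpha_c$, and wherever $z=1$, we have $\Phi_s=\Phi_\alpha$, that is, $U^2=2\beta s/(4-s)$. As $U^2=\beta^2-2\beta+2s$, this implies $s\le4\beta/3$, and so
\[
q(1)=2-\frac{2\beta(6-s)(2-s)}{s(4-s)}\le-\frac12 .
\]
At $\alpha_c$ we have $q(z)=0<q(0)$, so $z(\alpha_c)<1$ by concavity of $q$. At a first point with $z=1$ we would have $z'<0$, which is impossible.

Next, $dV/d\alpha=-2szY/D$, where
\[
Y=D(D-s)-2\beta(s-2U^2)=\frac Dz\big(z(D-s)-\beta s\big).
\]
Here $s-2U^2=2-2\alpha^2-3s$ is positive for $\alpha>\alpha_c$. At a zero of $Y$ in $(\alpha_c,1)$ we have $z(D-s)=\beta s$, and in particular $D>s$. Using $z<1$ and $2s>1-\alpha^2$, we find there
\begin{align*}
\frac{dY}{d\alpha}&=2\beta(2D-s)+2(s-2U^2)+8\alpha\beta+z(5D-2s-6\beta)\\
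&\ge\beta(7s+8\alpha+3zs-6z)\ge\beta(10s+8\alpha-6)>\beta(8\alpha-5\alpha^2-1)>0 .
\end{align*}
So $Y$ has at most one zero. Since $V$ is positive on $(r_c,\infty)$ and tends to $0$ at both ends, the claim follows.
\end{proof}

Until Section~\ref{endsec}, $\alpha$ denotes this function, and $\alpha_T$ denotes the lapse of a general solution $T$. The linearisation of \eqref{eq} at $t$ is $P\psi=0$, where
\[
P\psi=\nabla_a(A^{ab}\pa_b\psi),\qquad A^{ab}=\alpha e^{-\alpha/2}G^{ab},\qquad G^{ab}=g^{ab}+(1-\alpha/2)n^an^b .
\]
In the coordinates $(t,r,\omega)$ we have $n=\alpha^{-1}\pa_t-U\pa_r$ and
\[
G^{tt}=-\frac1{2\alpha},\qquad G^{tr}=\frac U2,\qquad G^{rr}=\frac{\alpha D}2 .
\]
Thus $r=r_c$ is a Killing horizon of the gauge metric $G$, and the hypersurfaces of constant $r<r_c$ are spacelike for $G$. Causal notions refer to $G$ whenever we discuss propagation.

Define $\varpi=D\sqrt{\alpha/2}$ and $w^2=r^2\alpha e^{-\alpha/2}\sqrt{\alpha/2}$. For $r>r_c$, let
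\[
x=\int_2^r\frac{dr}\varpi,\qquad \bar t=t+\int_r^\infty\frac{U\,dr}{\alpha D}.
\]
In the coordinates $(\bar t,x,\omega)$, the function $\phi=w\psi$ satisfies
\begin{equation}\label{rw}
\pa_{\bar t}^2\phi-\pa_x^2\phi-V\Delta_\omega\phi+W_0\phi=-r^2\varpi w^{-1}P\psi,\qquad W_0=w_{xx}/w .
\end{equation}
Let $\kappa=\varpi'(r_c)>0$. As $x\to-\infty$, both $V$ and $W_0$ are asymptotic to positive multiples of $e^{\kappa x}$. As $r\to\infty$ we have $\varpi=\sqrt2(1-\frac3{2r})+O(r^{-2})$, $V\sim2r^{-2}$ and $W_0\sim3r^{-3}$. These asymptotics may be differentiated.

The function $\bar v=\bar t+x$ extends smoothly to $r>R_0$, because $(\bar v-t)'=1/(\alpha(\sqrt{2\alpha}+U))$. In the coordinates $(\bar v,r,\omega)$,
\begin{equation}\label{ef}
r^2w^{-2}P=2\pa_{\bar v}\pa_r+\varpi\pa_r^2+\gamma\Delta_\omega+\frac{2w'}w\pa_{\bar v}+\Big(\varpi'+\frac{2\varpi w'}w\Big)\pa_r,\qquad\gamma=\frac{\sqrt{2/\alpha}}{r^2}.
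\end{equation}

\section{Local existence}
Fix $r_1\in(R_0,r_c)$. In the region $r\ge r_1$ we use the coordinates $(t,y)$, $y=r\omega\in\mathbb R^3$, in which the volume form is $dt\,dy$. Let $\Gamma$ range over the Killing fields $\pa_t$, $\Omega_{ij}=y^i\pa_j-y^j\pa_i$. Let $Z$ range over these and the $\pa_{y^i}$. We write
\[
|f|_k=\sum_{|I|\le k}|Z^If|\simeq\sum_{i+|I|\le k}|\pa_r^i\Gamma^If| .
\]
By a \emph{box} we mean a set $[t,t+1]\times[r,r+1]\times\mathbb S^2$, with the measure $dt\,dr\,d\omega$. The Sobolev and interpolation inequalities hold for $|\cdot|_k$ uniformly over all boxes.

Equation \eqref{eq} is the Euler--Lagrange equation of $\mathcal L(1/\alpha_T)$, where $\mathcal L'(z)=e^{-1/(2z)}$. With $T=t+\psi$, it takes the form
\begin{equation}\label{nl}
P\psi=F[\psi]:=-h^{ab}(y,\pa\psi)\pa_a\pa_b\psi+Q(y,\pa\psi).
\end{equation}
Here $h$ is symmetric, $h=O(|\pa\psi|)$ and $Q=O(r^{-2}|\pa\psi|^2)$. Both $h$ and $r^2Q$ are smooth functions of $(1/r,\omega,\pa\psi)$ for small $\pa\psi$.

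Let $k\ge4$ and $N=2k-2$, and suppose that $|\pa\psi|_k$ is small. For $|I|\le N$ and $j\le N$, the Leibniz rule gives
\begin{equation}\label{tame}
|Z^IF[\psi]+h^{ab}\pa_a\pa_bZ^I\psi|\les|\pa\psi|_k|\pa\psi|_N,\qquad|F[\psi]|_{j-1}\les|\pa\psi|_k|\pa\psi|_j .
\end{equation}

At $r=\infty$ we have $1/\alpha_T=((1+\psi_t)^2-|\nabla\psi|^2)^{1/2}$, and so
\[
\mathcal L/\mathcal L'(1)=\mathrm{const}+\psi_t-\tfrac12q_0+\tfrac14\psi_tq_0+O(|\pa\psi|^4),\qquad q_0=|\nabla\psi|^2-\tfrac12\psi_t^2 .
\]
The quadratic part of $F$ at infinity is therefore $c^{abd}\pa_d\psi\,\pa_a\pa_b\psi$, where $c^{abd}\hat\omega_a\hat\omega_b\hat\omega_d=0$ for $\hat\omega=(1,-\omega/\sqrt2)$. This is the null condition. Put $\bar\pa_a\psi=\pa_a\psi-\hat\omega_a\psi_t$. Since
\[
\pa_a\pa_b\psi=\hat\omega_a\hat\omega_b\psi_{tt}+\hat\omega_b\pa_t\bar\pa_a\psi+\pa_a\bar\pa_b\psi+(\pa_a\hat\omega_b)\psi_t,
\]
we obtain
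\begin{equation}\label{null}
|F[\psi]|_{k-1}\les\big(|\bar\pa\psi|_k+r^{-1}|\pa\psi|_k+|\pa\psi|_k^2\big)|\pa\psi|_k .
\end{equation}

For $r\ge r_3>r_c$, the coefficient of $\pa_r^2$ in $P$ is bounded below. By induction on the number of $r$-derivatives, any function $\psi$ satisfies there
\begin{equation}\label{radial}
|\pa\psi|_j\les\sum_{|I|\le j}|\pa\Gamma^I\psi|+|P\psi|_{j-1}.
\end{equation}

Finally, let $E(t)=\int_{r\ge r_1}|\pa\psi|_N^2\,dy$.

\begin{proposition}\label{local}
Consider smooth data on $\{t=0,\,r\ge r_1\}$ which vanish for $r\ge r_2$ and satisfy
\begin{equation}\label{small}
\|\psi\|_{H^{N+1}}+\|\psi_t\|_{H^N}\le\epsilon .
\end{equation}
For small $\epsilon$, \eqref{nl} has a unique smooth solution on $\{0\le t\le1,\,r\ge r_1\}$, and $E\les\epsilon^2$ there. The solution continues smoothly as long as $|\pa\psi|$ stays small and $E$ stays bounded. For some $u_0=u_0(r_2)$, it is supported in
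\[
\mathcal K=\{t\ge0,\ r\ge r_1\}\setminus\{r>2,\ \bar t-x<-u_0\}.
\]
\end{proposition}

This is the standard local theory, with finite speed of propagation~\cite[Ch.~6]{hor}. No condition is imposed at $r=r_1$, since all characteristics leave the region there.

\section{The main theorem}
The function $H$ is decreasing and tends to $+\infty$ at $R_0$. Let $\rho_0=H^{-1}$, so that the trumpet is given by $r=\rho_0(t-v)$. Let $\mathcal Y=\mathbb R_v\times\mathbb S^2$ and $\jp v=(1+v^2)^{1/2}$. For functions on $\mathcal Y$, the norm $|\cdot|_l$ counts derivatives with respect to $\Gamma\in\{\pa_v,\Omega_{ij}\}$.

\begin{theorem}\label{main}
Let $1<p<2$, $l\ge2$ and $R_0<r'<r''$. There are positive constants $N_0,\epsilon_0,c,C,\sigma_1$ and $r_1\in(R_0,r')$ with the following property.

Let $\Sigma=\{t=t_\Sigma(y)\}$, and let $\alpha_\Sigma$ be a function on $\Sigma$. Suppose that $t_\Sigma$ and $\alpha_\Sigma-\alpha$ are smooth, are supported in $r'\le r\le r''$, and have $C^{N_0}$ norm at most $\epsilon\le\epsilon_0$. Then there are a spacelike hypersurface $\{r=\rho_\infty(v,\omega)\}$ and a smooth solution $T$ of \eqref{eq} on
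\[
\mathcal U=J^+(\Sigma)\cap\{r>\rho_\infty\},
\]
with $T=0$ and $\alpha_T=\alpha_\Sigma$ on $\Sigma$. The level sets of $T$ are spacelike and foliate $\mathcal U$. Each has one asymptotically flat end and one cylindrical end, and $T\to\infty$ at $r=\rho_\infty$. Moreover:
\begin{enumerate}
\item For $r\ge r_1$, we have $|T-t|_l\le C\epsilon(1+t)^{-p/2}$.
\item The region $\sigma:=T-v\ge\sigma_1$ contains $\mathcal U\cap\{r\le r_1\}$. It is parametrised by $r=\rho(\sigma,v,\omega)$, where
\begin{gather*}
|\rho-\rho_0(\sigma)|_l+|\rho_\infty-R_0|_l\le C\epsilon\jp v^{-p/2},\qquad|\rho-\rho_\infty|_l\le Ce^{-c\sigma},\\
|\alpha_T-\alpha(\rho_0(\sigma))|\le C\epsilon e^{-c\sigma}\jp v^{-p/2}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, no gauge shock forms, and $r\ge R_0-C\epsilon$ on every leaf. Since $T=\sigma+v$, the lapse converges at the rate $T^{-p/2}$ uniformly on the leaves. The area radius converges at this rate for $\sigma\le T/2$. What remains of the perturbation is the profile $\rho_\infty-R_0$, which recedes down the cylinder as $T\to\infty$.
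\end{remark}

\section{Proof of Theorem~\ref{main}: The bootstrap}
Let $\nu=1+|t-x|$ for $r\ge2$, and $\nu=1+t$ for $r\le2$. On $\mathcal K$ we have
\[
r\les1+t\simeq r+\nu .
\]
Define
\begin{align*}
\mathfrak a_1(t)&=\sup_{r\le2\nu}|\pa\psi|_k+\sup_{r\le2}|\psi|,\\
X(t_*)&=\sup_{t\le t_*}\Big(r\nu^{p/2}|\pa\psi|_k+r^2\nu^{p/2-1}|\bar\pa\psi|_k+(1+t)^{p/2}|\psi|\Big)\\
&\qquad+\Big(\int_0^{t_*}(1+t)^p\,\mathfrak a_1^2\,dt\Big)^{1/2},
\end{align*}
where all suprema are over $r\ge r_1$. Implicit constants may depend on $p,k,r_1,r_2$.

\begin{theorem}\label{exterior}
Let $1<p<2$ and $r_1\in(R_0,r_c)$, and let $k$ be large depending on $p$. If $\epsilon$ in \eqref{small} is small enough, then the solution of Proposition~\ref{local} exists for all $t\ge0$, and $X(\infty)\les\epsilon$.
\end{theorem}

Nothing is assumed here about the region $r<r_1$. It may be excised, or the initial slice may continue through it to a second asymptotically flat end.

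The function $X$ is continuous, and $X(1)\les\epsilon$. By Proposition~\ref{local}, Theorem~\ref{exterior} therefore follows from

\begin{theorem}\label{improve}
Suppose that the solution exists up to $t_*\ge1$, and that $X(t_*)\le\epsilon_1:=\epsilon^{3/4}$. Then $E(t)\les\epsilon^2(1+t)$ for $t\le t_*$, and $X(t_*)\les\epsilon+\epsilon_1^2$.
\end{theorem}

For the cylindrical end, we describe $T$ by the graph $r=\rho(\sigma,v,\omega)$, with $\sigma=T-v$ and $\rho_\sigma<0$. Put $\ell=\log\alpha_T$ and $\ell_0=\log\alpha(\rho_0(\sigma))$, and let
\[
\tilde\rho=\rho-\rho_0,\qquad\tilde\ell=\ell-\ell_0,\qquad\|f\|_j^2=\int_{\mathcal Y}\jp v^p|f|_j^2 .
\]

\begin{theorem}\label{end}
Let $s\ge8$, and let $\sigma_1$ be large. Suppose that smooth data at $\sigma=\sigma_1$ satisfy $\|\tilde\rho\|_{s+1}+\|\tilde\ell\|_s\le\epsilon$, with $\epsilon$ small. Then \eqref{eq} has a smooth solution for all $\sigma\ge\sigma_1$, with $\rho_\sigma<0$. For some $c>0$, it satisfies
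\[
\|\tilde\rho\|_{s+1}+\sigma^{-1}\|\tilde\ell\|_{s-1}+e^{c\sigma}\|\pa_\sigma\tilde\rho\|_s\les\epsilon,\qquad\alpha_T\les e^{-2c\sigma}.
\]
If the data are trivial for $v\le v_1$, then the solution is trivial for $v\le v_1-C$.
\end{theorem}

Let us deduce Theorem~\ref{main}. Take $s=\max\{8,l+2\}$, and take $k\ge s$ large enough for Theorem~\ref{exterior}. The radial gauge speeds are $O(\alpha)=O(r-R_0)$ near $R_0$. So we can choose $\sigma_1$ so large that no signal from $r\ge r'$ reaches a neighbourhood of $\{r\le\rho_0(\sigma_1)\}$ before $t=2$. Choose $r_1\in(R_0,\rho_0(\sigma_1))$.

The data on $\Sigma$ determine $\psi$ and $d\psi$ there. The local theory carries them to $t=1$, and from that time on we apply Theorem~\ref{exterior}. As $r+\nu\gtrsim1+t$, this proves (1).

Near $r=\rho_0(\sigma_1)$, extend $\psi$ by zero to the past. There $T-v=H(r)+\psi$, which can be solved for $r=\rho(\sigma,v,\omega)$. Since $v=t+O(1)$, the last term of $X$ shows that the induced data at $\sigma=\sigma_1$ are $O(\epsilon)$ in the norm of Theorem~\ref{end}. They are trivial for $t\le1$.

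The solution given by Theorem~\ref{end} agrees with the exterior one on their common domain, by uniqueness. For the same reason it equals $t$ where $t\le1$. The estimates of Theorem~\ref{end} show that $\rho$ converges to a limit $\rho_\infty$, and with the Sobolev inequality they give (2). The graph of $\rho_\infty$ is $C^1$-close to $r=R_0$, hence spacelike. Since $\rho_\sigma<0$, the graphs $r=\rho$ fill the region between $\sigma=\sigma_1$ and $r=\rho_\infty$ exactly once. Each leaf coincides with a trumpet for large $r$ and for very negative $v$. This proves Theorem~\ref{main}.

We study $P\psi=F$ in the next section. Theorem~\ref{improve} is then proven in Section~\ref{improvesec}, and Theorem~\ref{end} in Section~\ref{endsec}.

\section{The linear problem}
\subsection{The red-shift}
At fixed $t$, write $\|f\|_{j,[a,b]}^2=\int_{a\le r\le b}|f|_j^2\,dy$.

\begin{proposition}\label{red}
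There are $r_c<r_3<r_4<2$ and $c>0$ with the following property. For $j\le N$ and any $\psi$, there is a quantity $\mathcal R(t)$ such that
\begin{gather}
\|\pa\psi\|^2_{j,[r_1,r_3]}\les\mathcal R\les\|\pa\psi\|^2_{j,[r_1,r_4]},\notag\\
\mathcal R'+c\mathcal R\les\|\pa\psi\|^2_{j,[r_3,r_4]}+\|P\psi\|^2_{j,[r_1,r_4]}.\label{redineq}
\end{gather}
If $\psi$ solves \eqref{nl} and $|\pa\psi|_k$ is small, the same holds for $j=N$ without the last term.
\end{proposition}

\begin{proof}
We use the coordinates of \eqref{ef}. Let $u=\pa_r^i\Gamma^I\psi$ with $i+|I|\le j$, and let $P_i=r^2w^{-2}P+i\varpi'\pa_r$. Commuting gives
\begin{equation}\label{comm}
|P_iu|\les|P\psi|_j+\sum_{i'<i,\ i'+|I'|\le j}|\pa\,\pa_r^{i'}\Gamma^{I'}\psi| .
\end{equation}
Let $Y$ be a stationary, spherically symmetric, future timelike vector field, equal to $e^{A(r-r_c)}(\pa_{\bar v}-\pa_r)$ near $r_c$. Up to a divergence on $\mathbb S^2$,
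\[
-P_iu\,Yu=\pa_tJ^t+\pa_rJ^r+B,
\]
where $J$ is the energy current of $Y$ and $B$ is quadratic in $\pa u$. By causality, $J^t\simeq|\pa u|^2$, and $-J^r\gtrsim|\pa u|^2$ on compact subintervals of $[r_1,r_c)$.

At $r=r_c$, with $b=2w'/w$, \eqref{ef} gives
\[
B=(i+\tfrac12)\kappa u_r^2+(A-b)u_{\bar v}^2+\tfrac12(A\gamma+\gamma')|\nabla_\omega u|^2+(b-i\kappa)u_{\bar v}u_r .
\]
For large $A$, this is positive definite for all $i\le N$. It remains so on an interval $[r_c-2d,r_3]$.

Now multiply $Y$ by $e^{\vartheta(r)}$, where $\vartheta'\ge0$, $\vartheta'=0$ for $r\ge r_c-d$, and $\vartheta'$ is large for $r\le r_c-2d$. This replaces $B$ by $e^\vartheta(B-\vartheta'J^r)$, which is positive definite on all of $[r_1,r_3]$.

Cut $Y$ off between $r_3$ and $r_4$ and integrate over a slice. The flux at $r_1$ has the favourable sign. We define $\mathcal R$ as the sum of the resulting energies, with weights decreasing rapidly in $i$. These weights absorb the sum in \eqref{comm}, and \eqref{redineq} follows.

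In the nonlinear case, add $r^2w^{-2}h^{ab}\pa_a\pa_b$ to $P_i$. This changes $J$ and $B$ by $O(|\pa\psi|_1|\pa u|^2)$. By \eqref{tame}, the term $|P\psi|_N$ in \eqref{comm} is replaced by $|\pa\psi|_k|\pa\psi|_N$. Both changes are absorbed.
\end{proof}

\subsection{A single spherical harmonic}
In this subsection we write $t$ for $\bar t$. For an eigenvalue $\lambda$ of $-\Delta_\omega$, we study
\begin{equation}\label{mode}
\phi_{tt}-\phi_{xx}+W\phi=f,\qquad W=\lambda V+W_0,\qquad(t,x)\in\mathbb R^2 .
\end{equation}
Fix $0<\delta<1$, and put
\begin{gather*}
\Lambda=1+\lambda,\qquad\mathcal W=(\lambda+1/r)V,\qquad\mu=r^{1-\delta}V,\\
e=\phi_t^2+\phi_x^2+\mathcal W\phi^2,\qquad b=\mu(\phi_t^2+\phi_x^2)+r^{-1}\mathcal W\phi^2 .
\end{gather*}
Let $\tau=t-\theta(x)+\tau_0$, where $\tau_0$ is a constant and $\theta$ is smooth, with $\theta=|x|$ for $|x|\ge1$.

\begin{theorem}\label{modethm}
If $\phi$ solves \eqref{mode} and vanishes for $\tau\le1$, then, uniformly in $\lambda$,
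\[
\sup_t\int\tau^pe\,dx+\iint\tau^pb\,dx\,dt\les\Lambda^4\mathcal S,\qquad\mathcal S=\iint\big(\tau^p\mu^{-1}+\jp x^{p+1}\big)f^2\,dx\,dt .
\]
\end{theorem}

\begin{proof}
Let $L=\pa_t+\pa_x$ and $\underline L=\pa_t-\pa_x$. Let $\hat\pa\phi$ denote $L\phi$ for $x>1$, $\underline L\phi$ for $x<-1$, and $(\phi_t,\phi_x)$ otherwise. Put
\[
e_j=\jp x^j\big(|\hat\pa\phi|^2+\mathcal W\phi^2\big).
\]
We shall construct identities
\[
f\,\mathcal M\phi=\pa_tJ^t+\pa_xJ^x+B,
\]
and we write $J\tau=J^t-\theta'J^x$.

\emph{Step 1: the energy.} Let $a=\pa_x\log(w/r)=O(V)$. Then
\[
\widetilde W:=W-a_x-a^2=\lambda V+\frac{r\varpi}{2w^2}\frac d{dr}\big(\alpha^2e^{-\alpha/2}D\big)\simeq\mathcal W,
\]
by Proposition~\ref{background}. For $\mathcal M\phi=\phi_t$ we may take $B=0$ and
\[
J^t=\tfrac12\big(\phi_t^2+(\phi_x-a\phi)^2+\widetilde W\phi^2\big)\simeq e,\qquad J^x=-\phi_t(\phi_x-a\phi).
\]
Clearly $|J\tau|\les e_0$.

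\emph{Step 2: a Morawetz identity.} We claim that there is an identity with
\begin{equation}\label{mor}
|J^t|\les e,\qquad|J\tau|\les e_0,\qquad|\mathcal M\phi|^2\les b/\mu,\qquad B\gtrsim b/\Lambda .
\end{equation}
Let $x_0$ be the critical point of $V$. Fix a function $\xi(x)$ with $\xi'>0$, $\xi'=\mu$ for large $|x|$, $\xi(x_0)=0$ and $\xi'''(x_0)<0$. It is bounded. For $\mathcal M\phi=\xi\phi_x+q\phi$ we have
\begin{align*}
J^t&=\phi_t\,\mathcal M\phi,\qquad J^x=-\tfrac12\xi(\phi_t^2+\phi_x^2-W\phi^2)-q\phi\phi_x+\tfrac12q'\phi^2,\\
B&=(\tfrac12\xi'-q)\phi_t^2+(\tfrac12\xi'+q)\phi_x^2+\big(qW-\tfrac12q''-\tfrac12(\xi W)'\big)\phi^2 .
\end{align*}

For large $\lambda$, take $q=(\frac12-c_0/\lambda)\xi'$, with $c_0>0$ small and fixed. The coefficient of $\phi^2$ in $B$ is then
\[
-\tfrac12\lambda\xi V'-\tfrac12\xi W_0'-c_0\lambda^{-1}\xi'W-\tfrac14(1-2c_0/\lambda)\xi''' .
\]
Near $x_0$, the first term is nonnegative and the last dominates the other two. Elsewhere, the first term is $\gtrsim\lambda V/r$ by Proposition~\ref{background}, and the others are $O(V/r)$. Thus $B\gtrsim b/\Lambda$. The remaining bounds in \eqref{mor} follow from the formulas, since $q^2+|q'|\les V$ and $\mu q^2\les V/r$.

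Finitely many $\lambda$ remain, and for these the constants may depend on $\lambda$. Take $q=0$. Then $B\gtrsim b$ for large $x$, and we correct $B$ elsewhere as follows.

Let $\Psi$ solve $\Psi''=W\Psi$, with $\Psi\to1$ and $\Psi'=O(e^{\kappa x})$ as $x\to-\infty$. From $(w^2(\Psi/w)')'=\lambda Vw\Psi$ and $w_x>0$, we see that $\Psi>0$ and $\Psi'>0$. Put
\[
\chi=\phi/\Psi,\qquad m_0=\tfrac12\xi(\Psi'^2-W\Psi^2).
\]
Then $m_0'=\frac12\xi'\Psi'^2-\frac12(\xi W)'\Psi^2$, which is positive for large $x$, and
\[
B=m_0'\chi^2+\tfrac12\xi'\big(\Psi^2\chi_t^2+\Psi^2\chi_x^2+2\Psi\Psi'\chi\chi_x\big).
\]
We claim that $m_0>0$ for large $x$. Otherwise $m_0\le0$ for all large $x$, so that $0<\Psi'/\Psi\le\sqrt W\to0$. But then $(\Psi'/\Psi)'=W-(\Psi'/\Psi)^2\ge0$, which is a contradiction.

We can therefore choose a large $x_1$ and a function $m$ with $m=m_0$ for $x\ge x_1$, $m'\simeq\mu$ for $x\le x_1$, and $m(-\infty)=0$. Subtract $(m-m_0)\chi^2$ from $J^x$, and add its $x$-derivative to $B$. Nothing changes for $x\ge x_1$. For $x\le x_1$ we have $m-m_0=O(\mu)$, and now
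\begin{equation}\label{almost}
B\ge c\mu\chi^2-C\mu(\chi_t^2+\chi_x^2).
\end{equation}

Finally, $\chi_{tt}-\chi_{xx}-2(\Psi'/\Psi)\chi_x=f/\Psi$. Let $\xi_1\ge0$ be nonincreasing, with $\xi_1'=-\mu$ for $x\le x_1$ and $\xi_1=0$ for $x\ge x_1+1$. The multiplier $-\xi_1\chi_x/\Psi$ gives an identity with
\begin{gather*}
J^t=-\xi_1\chi_t\chi_x,\qquad J^x=\tfrac12\xi_1(\chi_t^2+\chi_x^2),\\
B=-\tfrac12\xi_1'(\chi_t^2+\chi_x^2)+2\xi_1\frac{\Psi'}\Psi\chi_x^2 .
\end{gather*}
Adding a large multiple of it removes the negative term in \eqref{almost}. This proves \eqref{mor}.

\emph{Step 3: the two ends.} Add a large multiple of Step 1 to Step 2, and multiply by $C\Lambda$. This gives an identity $(\mathrm I_0)$ with
\[
J^t\ge e,\qquad B\ge b,\qquad|J\tau|\les\Lambda e_0,\qquad|\mathcal M\phi|^2\les\Lambda^2b/\mu .
\]
Now let $0<j<2$. Let $\zeta\ge0$ be supported in large $x$, and equal to $x^j$ for larger $x$. We have
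\[
f\zeta L\phi=\tfrac12\underline L\big(\zeta(L\phi)^2\big)+\tfrac12L(\zeta W\phi^2)+\tfrac12\zeta'(L\phi)^2-\tfrac12(\zeta W)'\phi^2 .
\]
Here $J^t\ge0$ and $J\tau=\zeta(L\phi)^2$. By the asymptotics of $V$ and $W_0$, we have $B\gtrsim e_{j-1}$ outside a fixed compact set, on which $|B|\les b$. The multiplier $\zeta(-x)\underline L\phi$ has the same properties at the other end.

Adding both to a large multiple of $(\mathrm I_0)$ gives an identity $(\mathrm I_j)$ with
\[
J^t\ge0,\qquad B\gtrsim b+e_{j-1},\qquad|J\tau|\les\Lambda e_j,\qquad|\mathcal M\phi|^2\les\Lambda^2\big(\mu^{-1}+\jp x^{j+1}\big)B .
\]

\emph{Step 4: the hierarchy.} We multiply these identities by powers of $\tau$, integrate up to a slice of constant $t$, and apply Cauchy--Schwarz to $f\mathcal M\phi$. The region of integration meets the support of $\phi$ in a compact set.

From $(\mathrm I_p)$, with weight $1$, we get
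\[
\iint e_{p-1}\les\Lambda^2\mathcal S .
\]
Next we use $(\mathrm I_{p-1})$ with weight $\tau$. Since $\tau\jp x^p\le\tau^p\jp x+\jp x^{p+1}$ and $\jp x\les\mu^{-1}$, we get
\[
\iint\tau e_{p-2}\les\Lambda^2\mathcal S+\Lambda\iint e_{p-1}\les\Lambda^3\mathcal S .
\]
Last, we use $(\mathrm I_0)$ with weight $\tau^p$. The error is $\les\Lambda\iint\tau^{p-1}e_0$, and $\tau^{p-1}e_0\le\tau e_{p-2}+e_{p-1}$. The theorem follows.
\end{proof}

\subsection{The inhomogeneous problem}
Fix $\delta,\eta>0$ with $2\eta+\delta<\min\{p-1,2-p\}$, and assume that $k\ge14$.

\begin{theorem}\label{linear}
Suppose that $\psi$ and $F=P\psi$ are supported in $\mathcal K$, and that
\begin{equation}\label{source}
|F|_{k+10}\le(1+t)^{\eta-1}r^{-2}\nu^{1-p}.
\end{equation}
Then $X(\infty)\les1$.
\end{theorem}

\subsubsection{Estimates in the region $r\ge r_3$}
Choose $\tau_0$ so that $\tau\ge1$ on $\mathcal K\cap\{r>r_c\}$. Then $\tau\simeq\nu$ there. The right hand side of \eqref{rw} has size $rD|F|$. Moreover, $dx\simeq dr/D$ and $\mu\simeq Dr^{-1-\delta}$.

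We apply Theorem~\ref{modethm} to the spherical harmonic components of $\Gamma^I\phi$, $|I|\le k+6$. The factor $\Lambda^4$ costs four angular derivatives. The sum of the right hand sides is therefore at most a constant times
\[
\iint(\nu^pr^{1+\delta}+r^{p+1})\,r^2|F|_{k+10}^2\,dr\,d\omega\,dt .
\]
By \eqref{source}, and since $r\les1+t$, this is bounded by a constant times
\[
\int_0^\infty\Big((1+t)^{2\eta+\delta-p}+(1+t)^{2\eta+p-3}\Big)\log(2+t)\,dt<\infty .
\]
Thus, for $|I|\le k+6$, and integrating only over $r\ge r_3$,
\begin{align}
\sup_{\bar t}\int\nu^p\big(|\pa_{\bar t,x}\Gamma^I\phi|^2+r^{-3}|\Gamma^I\phi|^2\big)\,dx\,d\omega&\les1,\label{L1}\\
\iint\nu^p\big(r^{-2}|\pa_{\bar t,x}\Gamma^I\phi|^2+r^{-4}|\Gamma^I\phi|^2\big)\,dx\,d\omega\,d\bar t&\les1.\label{L2}
\end{align}
Integrating $\pa_x\Gamma^I\phi$ outwards from $r_3\le r\le r_4$, and using \eqref{L1}, we get
\begin{equation}\label{phi}
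\|\Gamma^I\phi\|_{L^2(\mathbb S^2)}\les\min\{1,\,r^{1/2}\nu^{-p/2}\}.
\end{equation}
In particular $|\psi|\les(1+t)^{-p/2}$.

Next we use \eqref{radial} together with
\[
|\pa\Gamma^I\psi|\les r^{-1}|\pa_{\bar t,x}\Gamma^I\phi|+r^{-2}\sum_{|I'|\le|I|+1}|\Gamma^{I'}\phi| .
\]
By \eqref{source}, \eqref{L1} and \eqref{phi}, the $L^2$ norm of $|\pa\psi|_{k+5}$ on a box is $\les r^{-1}\nu^{-p/2}$. The Sobolev inequality and \eqref{phi} then give
\begin{equation}\label{point}
|\pa\psi|_{k+2}\les r^{-1}\nu^{-p/2},\qquad|\phi|_{k+2}\les1 .
\end{equation}
In the same way, \eqref{L2} gives
\begin{equation}\label{integrated}
\iint_{r\ge r_3}\nu^p\big(|\pa\psi|_{k+5}^2+r^{-2}|\psi|_{k+5}^2\big)\,dr\,d\omega\,dt\les1 .
\end{equation}
We have $\nu\simeq1+t$ within unit distance of $\{r\le2\nu\}$. So the Sobolev inequality on slices and \eqref{integrated} bound the contribution of $r\ge r_3$ to the last term of $X$.

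It remains to estimate $\bar\pa\psi$. For $r\le2\nu$, the required bound follows from \eqref{point}. For $r\ge2\nu$, \eqref{rw}, \eqref{source} and \eqref{point} give
\[
|\underline LL\phi|_k\les r^{-2}+r^{\eta-2}\nu^{1-p}.
\]
The fields $\pa_x$ and $\Gamma$ commute with $\underline L$. We integrate along $\underline L$ to the past until we leave $\mathcal K$. The segment has length $\les\nu$, and $r$ increases along it. Hence
\[
|L\phi|_k\les\nu r^{-2}+\nu^{2-p}r^{\eta-2}\les r^{-1},
\]
and so $|L\psi|_k\les r^{-2}$. The components of $\bar\pa$ are combinations of $L$, $r^{-1}\Omega_{ij}$ and $r^{-1}\pa$, with coefficients bounded in $|\cdot|_k$. Therefore $|\bar\pa\psi|_k\les r^{-2}$, which is more than we need.

\subsubsection{Estimates in the region $r<r_3$}
Apply Proposition~\ref{red} with $j=k+3$. By \eqref{integrated} and \eqref{source}, the right hand side of \eqref{redineq} is integrable against $(1+t)^p\,dt$. Since $\mathcal R(0)=0$, the same is true of $\mathcal R$. We recover $\psi$ itself by integrating in $r$ from $[r_3,r_4]$. The Sobolev inequality, on boxes and on slices, now bounds the contribution of $r\le r_3$ to every term of $X$. This proves Theorem~\ref{linear}. \qed

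\section{Proof of Theorem~\ref{improve}}\label{improvesec}
\subsection{The top order energy}
Let $\mathfrak a(t)=\sup_y|\pa\psi|_k$. Since $r\gtrsim1+t$ where $r\ge2\nu$, the bootstrap assumption gives
\begin{equation}\label{coeff}
\mathfrak a+\mathfrak a_1\les\epsilon_1,\qquad\mathfrak a\les\mathfrak a_1+\frac{\epsilon_1}{1+t},\qquad\int_0^{t_*}(1+t)^p\,\mathfrak a_1^2\,dt\le\epsilon_1^2 .
\end{equation}
Let $u=\Gamma^I\psi$ with $|I|\le N$, and let $\tilde A=A+h$. By \eqref{tame}, $\pa_a(\tilde A^{ab}\pa_bu)=O(\mathfrak a|\pa\psi|_N)$. Multiplying by $-u_t$ gives
\[
\pa_t\mathfrak e+\pa_i\mathfrak f^i=O(\mathfrak a|\pa\psi|_N^2),
\]
where
\[
\mathfrak e=\tfrac12\big(-\tilde A^{tt}u_t^2+\tilde A^{ij}u_iu_j\big),\qquad\mathfrak f^i=-\tilde A^{ib}u_bu_t .
\]

The density $\mathfrak e$ is not positive inside the gauge horizon, so we cut it off in a shrinking layer. Let $d=d_0(1+t)^{-p}$, with $d_0$ small. Let $\chi=\chi_0((r-r_c)/d)$, where $\chi_0$ is nondecreasing, vanishes on $(-\infty,-1]$, and equals $1$ on $[0,\infty)$. Then
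\[
0\le\chi_r\les1/d,\qquad0\le-\chi_t\les1 .
\]
In the layer $r_c-d\le r\le r_c$ we have $A^{rr}=O(d)$, $A^{rt}\ge c>0$ and $h=O(\mathfrak a_1)$. Hence, in the layer,
\begin{gather*}
\mathfrak e\ge-C(d+\mathfrak a_1)|\pa u|^2,\\
\mathfrak f^r\le-cu_t^2+C(d+\mathfrak a_1)|u_t||\pa u|\le C'(d+\mathfrak a_1)^2|\pa u|^2 .
\end{gather*}
It follows that $\mathcal T=\sum_{|I|\le N}\int\chi\mathfrak e\,dy$ satisfies
\[
\mathcal T'\les(\mathfrak a+d+\mathfrak a_1^2/d)\,E .
\]

For $r\ge r_c$ we have $\mathfrak e\ge-C\epsilon_1|\pa u|^2$, and for $r\ge r_3$ we have $\mathfrak e\gtrsim|\pa u|^2$. With \eqref{radial} and \eqref{tame}, this gives
\[
\|\pa\psi\|^2_{N,[r_3,\infty)}\le C\mathcal T+C'(d_0+\epsilon_1)E .
\]
The nonlinear case of Proposition~\ref{red} gives
\[
\|\pa\psi(t)\|^2_{N,[r_1,r_3]}\les E(0)+\sup_{t'\le t}\|\pa\psi(t')\|^2_{N,[r_3,r_4]} .
\]
Put $\bar E(t)=\sup_{t'\le t}E(t')$. Fix $d_0$, and then $\epsilon_1$, small enough to absorb $(d_0+\epsilon_1)\bar E$. We obtain
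\[
\bar E(t)\les\epsilon^2+\int_0^t(\mathfrak a+d+\mathfrak a_1^2/d)\,\bar E\,dt' .
\]
By \eqref{coeff}, and since $p>1$, the coefficient has integral at most $C+C\epsilon_1\log(1+t)$. Gronwall's inequality gives
\[
E\les\epsilon^2(1+t)^{C\epsilon_1}\le\epsilon^2(1+t).
\]

\subsection{The decay estimates}
Let $F=F[\psi]$. The bootstrap assumption and \eqref{null} give $|F|_{k-1}\les\epsilon_1^2r^{-3}\nu^{1-p}$. From \eqref{tame} we also have $|F|_{k-1}\les\epsilon_1^2r^{-2}\nu^{-p}$. As $r+\nu\simeq1+t$, these combine to
\[
|F|_{k-1}\les\epsilon_1^2(1+t)^{-1}r^{-2}\nu^{1-p}.
\]
The bound on $E$ and the Sobolev inequality give $|\pa\psi|_{N-2}\les\epsilon r^{-1}(1+t)^{1/2}$. So, by \eqref{tame},
\[
|F|_{N-3}\les\epsilon_1^2r^{-2}(1+t)^{1/2}.
\]
The second bound exceeds the first by a factor of at most $C(1+t)^{5/2}$.

We interpolate between the two on boxes. The order $k+10$ corresponds to the interpolation exponent $11/(k-4)$. If $k\ge4+28/\eta$, we therefore have
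\[
|F|_{k+10}\les\epsilon_1^2(1+t)^{\eta-1}r^{-2}\nu^{1-p}\qquad(t\le t_*).
\]

Let $\vartheta(t)$ vanish near $t=0$ and equal $1$ for $t\ge1$. Then $P(\vartheta\psi)=\vartheta F+[P,\vartheta]\psi$. The last term is supported in $t\le1$, and is $O(\epsilon)$ in $|\cdot|_{k+10}$.

Extend $P(\vartheta\psi)$ beyond $t_*$ by Seeley's reflection operator in $t$, acting within a unit time interval. The extension is supported in $\mathcal K$, and satisfies \eqref{source} up to a factor $C(\epsilon+\epsilon_1^2)$. The corresponding forward solution is supported in $\mathcal K$, and agrees with $\vartheta\psi$ for $t\le t_*$. Theorem~\ref{linear} and the bound $X(1)\les\epsilon$ now give $X(t_*)\les\epsilon+\epsilon_1^2$. \qed

\section{Proof of Theorem~\ref{end}}\label{endsec}
\subsection{The equations}
From now on $\alpha=e^\ell$ is the lapse of $T$, and $\alpha_0=e^{\ell_0}$. We write $\nabla$ for the connection of the product metric on $\mathcal Y$. Put $m=-\rho_\sigma$, and
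\[
S=\frac2\rho-1+2\rho_v-\frac{|\nabla_\omega\rho|^2}{\rho^2},\qquad b=\frac12\frac{\pa S}{\pa(\nabla\rho)}=\Big(1,-\frac{\nabla_\omega\rho}{\rho^2}\Big).
\]
Differentiating $r=\rho(T-v,v,\omega)$ gives
\[
m\,dT=-dr+(\rho_v+m)\,dv+d_\omega\rho .
\]
Therefore $m^2/\alpha^2=S+2m$. For $S>0$, this means
\[
m=\alpha(\alpha+U),\qquad U:=\sqrt{\alpha^2+S}.
\]
As a function of $(\rho,\nabla\rho,\alpha)$, $m$ satisfies $m_\alpha=(\alpha+U)^2/U$ and $\pa m/\pa(\nabla\rho)=\alpha b/U$.

In the coordinates $(\sigma,v,\omega)$, the volume density is $\rho^2m$, and $mn=U\pa_\sigma+\alpha b^i\pa_i$. So \eqref{eq} becomes
\[
\pa_\sigma\big(\rho^2e^{-\alpha/2}U\big)+\nabla_i\big(\rho^2\alpha e^{-\alpha/2}b^i\big)=0 .
\]
Expand this using $\rho_\sigma=-m$, and divide by $-\rho^2\alpha e^{-\alpha/2}$. We find that
\[
\frac{U^2-2\alpha}{2U}\,\ell_\sigma+\frac{b^ib^j\nabla_i\nabla_j\rho}{U^2}+\frac{\Delta_\omega\rho}{\rho^2}+\alpha\Big(\frac12+\frac{2U+\alpha}{U^2}\Big)b^i\nabla_i\ell
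\]
is a smooth function of $(\rho,\nabla\rho,\alpha)$.

On a small neighbourhood $\mathcal O$ of $(\rho,\nabla\rho,\alpha)=(R_0,0,0)$, we have $S>0$ and $U^2>2\alpha$. There \eqref{eq} is equivalent to
\begin{equation}\label{system}
\rho_\sigma=-m,\qquad\ell_\sigma=-a^{ij}\nabla_i\nabla_j\rho-\alpha\beta^i\nabla_i\ell-\mathfrak k .
\end{equation}
The coefficients $m/\alpha$, $a$, $\beta$, $\mathfrak k$ are smooth on $\mathcal O$ and invariant under the flows of $\Gamma$. The tensor $a$ is positive definite, because $b^v=1$.

For the trumpet, $\pa_\sigma\ell_0=-(\alpha_0+U)\,d\alpha_0/dr$. By Proposition~\ref{background}, it follows that $k_0:=\mathfrak k(R_0,0,0)$ is positive, and that $\alpha_0\simeq e^{-k_0\sigma}$. We shrink $\mathcal O$ so that $\mathfrak k\ge3k_0/4$ on it.

The system for $(\rho,\nabla\rho,\ell)$ is symmetric hyperbolic, with symmetriser $\operatorname{diag}(1,a,\alpha m_\alpha)$. Its characteristic speeds are $O(\sqrt\alpha)$. It therefore has local solutions, which remain smooth as long as the norms below are finite and $(\rho,\nabla\rho,\alpha)$ stays inside $\mathcal O$. Since $\sqrt{\alpha_0}$ is integrable in $\sigma$, the last statement of Theorem~\ref{end} follows from finite speed of propagation.

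\subsection{The energy estimate}
Write $\rho_I=\Gamma^I\tilde\rho$ and $\ell_I=\Gamma^I\tilde\ell$, and define
\begin{gather*}
\mathcal E=\|\tilde\rho\|_s^2+\sum_{|I|=s}\int_{\mathcal Y}\jp v^p\big(\alpha m_\alpha\ell_I^2+a^{ij}\nabla_i\rho_I\nabla_j\rho_I\big),\\
\mathcal Q^2=\mathcal E+\sigma^{-2}\|\tilde\ell\|_{s-1}^2 .
\end{gather*}
We make the bootstrap assumption $\mathcal Q\le\epsilon^{3/4}$. The Sobolev inequality gives
\[
|\tilde\rho|_{s-1}+\sigma^{-1}|\tilde\ell|_{s-3}\les\mathcal Q .
\]
For small $\epsilon$, this implies $\alpha=\alpha_0e^{\tilde\ell}\le Ce^{-k_0\sigma/2}$, with $C$ independent of $\sigma_1$. So the solution stays inside $\mathcal O$ if $\sigma_1$ is large. With $c=k_0/5$, we have
\[
\sqrt\alpha\,\sigma^j\les e^{-c\sigma}\qquad\text{for every fixed }j .
\]

Each $\Gamma^I\alpha$ is $\alpha$ times a polynomial in the $\ell_J$, and $|\alpha-\alpha_0|\le(\alpha+\alpha_0)|\tilde\ell|$. Thus, when we differentiate the right hand sides of \eqref{system} and subtract their trumpet values, every term containing $\tilde\ell$ carries a factor $\alpha$ or $\alpha_0$. Every term coming from $m$ carries such a factor too. As $s\ge8$, all but one of the factors in each product can be estimated pointwise. This gives
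\begin{equation}\label{low}
\|\pa_\sigma\tilde\rho\|_s\les e^{-c\sigma}\mathcal Q,\qquad\|\pa_\sigma\tilde\ell\|_{s-1}\les\mathcal E^{1/2}+e^{-c\sigma}\mathcal Q .
\end{equation}
For $|I|=s$, it also gives
\begin{align*}
\pa_\sigma\nabla_i\rho_I+\alpha m_\alpha\nabla_i\ell_I+\alpha U^{-1}b^j\nabla_j\nabla_i\rho_I&=f_i,\\
\pa_\sigma\ell_I+a^{ij}\nabla_i\nabla_j\rho_I+\alpha\beta^i\nabla_i\ell_I&=f_0,
\end{align*}
where $f_i$ and $f_0$ contain at most $s+1$ derivatives of $\tilde\rho$ and $s$ derivatives of $\tilde\ell$, and
\[
\|f_i\|_0+\|\sqrt\alpha f_0\|_0\les e^{-c\sigma}\mathcal Q .
\]

Multiply these equations by $\jp v^pa^{ij}\nabla_j\rho_I$ and $\jp v^p\alpha m_\alpha\ell_I$ respectively, add, and integrate. The two principal terms combine into
\[
\jp v^p\alpha m_\alpha a^{ij}\nabla_i(\ell_I\nabla_j\rho_I).
\]
After integration by parts, this contributes at most $C\sup(\sqrt\alpha\,\sigma)\,\mathcal E$. The two transport terms are bounded in the same way.

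It remains to differentiate the weights in $\mathcal E$. We have $\pa_\sigma a=O(\alpha\sigma)$. Since $\nabla^2\rho$ is small and $\mathfrak k\ge3k_0/4$, \eqref{system} gives
\[
\pa_\sigma\log(\alpha m_\alpha)=\ell_\sigma+O(\alpha\sigma)\le-k_0/2+O(\alpha\sigma).
\]
The only term which does not decay thus has the favourable sign. Together with the first bound in \eqref{low}, this yields
\[
\mathcal E'\les e^{-c\sigma}\mathcal Q^2 .
\]

Integrating this and the second bound in \eqref{low}, we find that $\bar{\mathcal Q}(\sigma)=\sup_{[\sigma_1,\sigma]}\mathcal Q$ satisfies
\[
\bar{\mathcal Q}(\sigma)^2\les\epsilon^2+\int_{\sigma_1}^\sigma e^{-c\sigma'}\bar{\mathcal Q}(\sigma')^2\,d\sigma' .
\]
Hence $\mathcal Q\les\epsilon$, which improves the bootstrap assumption. The solution is therefore global, with $\rho_\sigma=-m<0$. The estimates of Theorem~\ref{end} follow from the definition of $\mathcal Q$, from \eqref{low}, and from $\alpha\les e^{-k_0\sigma/2}$. \qed

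\end{document}
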